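\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[Geodesic flows of ellipsoids]{Orbital classification of the geodesic flows of ellipsoids with distinct semiaxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the geodesic flows of ellipsoids with distinct semiaxes up to topological orbital equivalence. In every dimension $n\ge 2$, such a flow is equivalent to the geodesic flow of another ellipsoid if and only if the two ellipsoids are similar. For triaxial ellipsoids this settles a question left open by Bolsinov and Fomenko. The general case is reduced to this one by recovering two coordinate sections of the ellipsoid from the topology of the flow.

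As a consequence, the flow with its time parameter determines the ellipsoid up to congruence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $n\ge 2$ and let $a=(a_0,\ldots,a_n)$ be real numbers with $0<a_0\le\cdots\le a_n$. Let $Q_a\subset\RR^{n+1}$ be the ellipsoid $\sum x_i^2/a_i=1$, let $S_a$ be its unit tangent bundle and let $\varphi_t$ be the geodesic flow. An \emph{orbital equivalence} between the flows of $Q_a$ and $Q_b$ is a homeomorphism $h:S_a\to S_b$ which takes oriented orbits to oriented orbits, that is,
$$h(\varphi_t(p))=\varphi_{\tau_p(t)}(h(p))$$
for some increasing homeomorphisms $\tau_p$ of $\RR$. Similar ellipsoids have equivalent flows, and we are concerned with the converse.

Let us first recall what is known for a triaxial ellipsoid in $\RR^3$. Bolsinov and Fomenko \cite{BF94,BF95} (see also \cite{BF04}) proved that the orbital type of its flow is governed by two numbers:
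\begin{enumerate}
\item the rotation number $k$ of the longest principal ellipse,
\item the rotation number $l$ of the shortest principal ellipse.
\end{enumerate}
From this they deduced that the flow is orbitally equivalent to the Euler case of rigid body dynamics. Orel gave another proof \cite{Or96} and showed that the two systems are never topologically conjugate \cite{Or97}. The comparison of two ellipsoids is thereby reduced to the injectivity of the pair of elliptic integrals $(k,l)$ on similarity classes. Bolsinov and Fomenko expected this injectivity on the basis of computer experiments, and we know of no published proof.

Their theory of orbital invariants is specific to two degrees of freedom. For $n\ge3$ the flow is still integrable \cite{Mo80,Kn80}, and the singularities of its Liouville foliation have been described \cite{Zu96,DDB07}, but we are not aware of any orbital classification. Our main result gives one in all dimensions (see Theorems \ref{thm:distinct} and \ref{thm:main}).

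\begin{theorem}
\label{thm:intro}
Let $Q_a$ be an ellipsoid of dimension $n\ge2$ with pairwise distinct semiaxes, and let $Q_b$ be any ellipsoid. Their geodesic flows are orbitally equivalent if and only if $Q_a$ and $Q_b$ are similar.
\end{theorem}

The equivalence is not assumed to be differentiable, to preserve an orientation of $S_a$ or to respect the integrals. We do not treat the case in which both ellipsoids have a repeated semiaxis. Keeping track of the time removes the scale (Corollary \ref{cor:conjugacy}).

\begin{corollary}
Under the same hypotheses, the flows are topologically conjugate if and only if $Q_a$ and $Q_b$ are congruent.
\end{corollary}

The proof is an induction on $n$. For $n=2$ we write $k$ and $l$ as two values of a single function which is increasing in each of its variables, and this is enough to invert them. For $n\ge3$ we use the continuous first integrals, which any equivalence preserves, to control the critical set of the momentum map. This set contains the unit tangent bundles $\Sigma_i$ of the sections $Q_a\cap\{x_i=0\}$, together with further pieces of the same dimension. We single out $\Sigma_0$ and $\Sigma_n$ by means of the stable sets of their closed orbits, and we tell one from the other by the rates at which orbits wind around them. The induction hypothesis then applies to both sections, and together they determine the ellipsoid.

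Section \ref{sec:flow} recalls the integrals of the flow, and Section \ref{sec:critical} studies the critical set of the momentum map. In Section \ref{sec:frequencies} we show that the flow is nonresonant. The material in these three sections is essentially classical (compare \cite{Kn85,Zu96}), but we prove it in the form that we need, which includes the degenerate fibers.

Section \ref{sec:triaxial} deals with triaxial ellipsoids. The invariance of $k$ and $l$, and the use of nonresonance to make the integrals topological, are due to Bolsinov and Fomenko; the new point is Proposition \ref{prop:bijection}. The induction is carried out in Section \ref{sec:equivalences}, and Section \ref{sec:equal} allows the second ellipsoid to have equal semiaxes. Section \ref{sec:examples} contains examples on the limits of the statement and of the argument.

\section{The geodesic flow and its integrals}
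\label{sec:flow}

Until the end of Section \ref{sec:equivalences} all ellipsoids have distinct semiaxes, so $a_0<\cdots<a_n$. We write
$$S=S_a=\Big\{(x,y)\in\RR^{n+1}\times\RR^{n+1} : \sum\frac{x_i^2}{a_i}=1,\ \sum\frac{x_iy_i}{a_i}=0,\ \sum y_i^2=1\Big\}.$$
This is a compact connected manifold of dimension $2n-1$, and the flow is
\begin{equation}
\label{eq:flow}
\dot x_i=y_i,\qquad \dot y_i=-\nu\,\frac{x_i}{a_i},\qquad \nu=\frac{\sum y_j^2/a_j}{\sum x_j^2/a_j^2}>0 .
\end{equation}
For $I\subset\{0,\ldots,n\}$ with $|I|\ge2$, let $S_I\subset S$ be defined by $x_i=y_i=0$ for $i\notin I$. It is an invariant submanifold, and it carries the geodesic flow of the ellipsoid with parameters $(a_i)_{i\in I}$. We put
$$\Sigma_i=S_{\{0,\ldots,n\}\setminus\{i\}},\qquad C_{ij}=S_{\{i,j\}},\qquad S_{[i,j]}=S_{\{i,i+1,\ldots,j\}}\qquad(i<j).$$
The set $C_{ij}$ consists of two closed orbits, which we call \emph{principal}. The submanifold $\Sigma_i$ has codimension two, it is cut out transversally by $x_i=y_i=0$, and it is connected if $n\ge3$.

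The functions
$$F_i=y_i^2+\sum_{j\ne i}\frac{(x_iy_j-x_jy_i)^2}{a_i-a_j},\qquad i=0,\ldots,n,$$
Poisson commute on $TQ_a\cong T^*Q_a$ \cite{Mo80}. On $S_I$, the function $F_i$ restricts to the corresponding function of the smaller ellipsoid if $i\in I$, and to zero otherwise. Let $q_z(x,y)=\sum x_iy_i/(z-a_i)$ and $q_z(x)=q_z(x,x)$. Comparing residues gives
\begin{equation}
\label{eq:Phi}
\Phi(z):=q_z(y)\big(1+q_z(x)\big)-q_z(x,y)^2=\sum_{i=0}^n\frac{F_i}{z-a_i}.
\end{equation}
We have $\sum F_i=|y|^2$, and $\sum F_i/a_i=0$ on $TQ_a$ because $\Phi(0)=0$. So the Hamiltonian flows of $F_1,\ldots,F_n$ define an action of $\RR^n$ on $S$ which contains the geodesic flow as a one-parameter subgroup. We say \emph{$\RR^n$-orbit} for its orbits, and keep the word \emph{orbit} for the geodesic flow.

Following Jacobi and Mumford \cite{Mu84}, we encode a point of $S$ by polynomials. Let $A(z)=\prod(z-a_i)$ and define $U,V,W,P$ by
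$$zU=A\,(1+q_z(x)),\qquad zV=A\,q_z(x,y),\qquad W=A\,q_z(y),\qquad zP=A\,\Phi .$$
Then $U$ and $W$ are monic of degree $n$, $V$ has degree less than $n$, $P$ is monic of degree $n-1$, and
\begin{equation}
\label{eq:UVW}
UW-zV^2=AP .
\end{equation}
Moreover,
\begin{equation}
\label{eq:values}
\big(a_iU(a_i),\,a_iV(a_i),\,W(a_i),\,a_iP(a_i)\big)=A'(a_i)\,\big(x_i^2,\,x_iy_i,\,y_i^2,\,F_i\big).
\end{equation}
In particular, the map $p\mapsto(U,V,W)$ has finite fibers. If no $x_i$ vanishes, then $U$ has a root $\lambda_k$ in each interval $(a_{k-1},a_k)$. By continuity, the roots of $U$ satisfy $a_{k-1}\le\lambda_k\le a_k$ at every point.

We regard $P$ as a map from $S$ to the affine space of monic polynomials of degree $n-1$, and call it the \emph{momentum map}. By a \emph{fiber} we always mean a fiber of $P$, which is the same as a joint level set of the $F_i$. The dimension of the $\RR^n$-orbit of $p$ is the rank of $dF_0,\ldots,dF_n$ on $TQ_a$ at $p$, which is $1+\operatorname{rk}d_pP$.

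\begin{lemma}
\label{lem:signs}
The following statements hold.
\begin{enumerate}
\item The zero set of $F_0$ is $\Sigma_0$ and the zero set of $F_n$ is $\Sigma_n$.
\item The fiber through a point of $C_{ij}$ is contained in $S_{[i,j]}$.
\item The polynomial $P$ has no root in $(0,a_0)\cup(a_n,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the terms of $F_n$ are nonnegative. They vanish exactly when $y_n=0$ and $x_ny=0$, that is, on $\Sigma_n$. For $F_0$, put $\xi=y_0x-x_0y$. Then $\xi_0=0$ and $\sum\xi_j^2/a_j=y_0^2+x_0^2\sum y_j^2/a_j$, so
$$-F_0=x_0^2\sum_{j}\frac{y_j^2}{a_j}+\sum_{j>0}\Big(\frac1{a_j-a_0}-\frac1{a_j}\Big)\xi_j^2 .$$
This vanishes exactly when $x_0=0$ and $\xi=0$, which proves (1).

On the fiber in (2) we have $F_m=0$ for $m\ne i,j$. Applying (1) to smaller and smaller sections removes the indices $0,\ldots,i-1$ and $n,\ldots,j+1$ one at a time.

If $z>a_n$, then $q_z$ is positive definite and $\Phi(z)>0$ by the Cauchy--Schwarz inequality. If $0<z<a_0$, then $r=-q_z$ is positive definite and
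$$\Phi(z)=r(y)\Big(\min_{t\in\RR}r(x+ty)-1\Big).$$
This is positive, since $r(x+ty)>\sum(x_i+ty_i)^2/a_i\ge1$.
\end{proof}

The \emph{stable set} $W^s(\gamma)$ of a closed orbit $\gamma$ consists of the points $p$ such that the distance from $\varphi_t(p)$ to $\gamma$ tends to zero as $t\to+\infty$. It lies in the fiber containing $\gamma$. Distinct closed orbits have disjoint stable sets, and orbital equivalences take stable sets to stable sets. A \emph{$d$-ball} is a subset homeomorphic to $\RR^d$.

\begin{lemma}
\label{lem:hyperbolic}
Each of the two orbits $\gamma\subset C_{0n}$ is hyperbolic. Hence $W^s(\gamma)$ contains an $n$-ball inside any given neighborhood of $\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:flow}, the linearized flow normal to $\gamma$ is the direct sum of the Hill equations
$$\ddot u+\sigma\,\nu(t)\,u=0,\qquad \sigma=1/a_1,\ldots,1/a_{n-1}.$$
If $L$ is the length of $\gamma$, then $\nu$ has period $L/2$. The functions $x_n(t)$ and $x_0(t)$ solve the same equation for $\sigma=1/a_n$ and $\sigma=1/a_0$. Both change sign under $t\mapsto t+L/2$ and have exactly one zero in $[0,L/2)$. By the oscillation theorem \cite[Chapter 8, Section 3]{CL55}, solutions with these properties belong to the two lowest antiperiodic eigenvalues, and the monodromy has trace less than $-2$ for every $\sigma$ strictly between these eigenvalues. So $\gamma$ has $n-1$ contracting and $n-1$ expanding directions, and the stable manifold theorem gives the last claim.
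\end{proof}

\section{The critical set of the momentum map}
\label{sec:critical}

The subsets of $S$ considered in this section are semialgebraic, so their topological and semialgebraic dimensions agree.

\begin{lemma}
\label{lem:triples}
Let $H$ be a monic real polynomial of degree $2m$. Consider the real triples $(U,V,W)$ such that $UW-zV^2=H$, the polynomials $U$ and $W$ are monic of degree $m$, $\deg V<m$, and all roots of $U$ are positive. They form a set of dimension at most $m$. In particular, every fiber of $P$ has dimension at most $n$, and its intersection with $S_I$ has dimension at most $|I|-1$.
\end{lemma}

\begin{proof}
The polynomials $U$ with exactly $s$ distinct roots depend on $s$ parameters. At each root $\lambda$ we have $V(\lambda)^2=-H(\lambda)/\lambda$. So, for a given $U$, the polynomial $V$ lies in a finite union of affine spaces of dimension $m-s$. Finally, $U$ and $V$ determine $W$. The last assertion follows from \eqref{eq:UVW} and \eqref{eq:values}, applied to $S$ and to $S_I$.
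\end{proof}

\begin{lemma}
\label{lem:rank}
Let $p\notin\bigcup_i\Sigma_i$ and let $G=\gcd(U,V,W)$ at $p$. Then $G^2$ divides $P$, and the $\RR^n$-orbit of $p$ has dimension $n-\deg G$.
\end{lemma}

\begin{proof}
By \eqref{eq:values}, $G$ does not vanish at any $a_i$. So \eqref{eq:UVW} shows that $G^2$ divides $P$, and $e=\deg G$ is at most $(n-1)/2$. It also follows from \eqref{eq:values} that $p\mapsto(U,V,W)$ is an immersion at $p$.

The differential of $UW-zV^2$ is the linear map
$$\Psi(u,v,w)=uW+Uw-2zVv$$
on the $3n$-dimensional space of triples of polynomials of degree less than $n$. Let $G_1=\gcd(U,W)$. The map $(u,w)\mapsto uW+Uw$ has a kernel of dimension $\deg G_1$, so its image consists of all multiples of $G_1$ of degree less than $2n$. Modulo $G_1$, the term $zVv$ runs over the ideal generated by $G$, because $G_1(0)\ne0$. Hence the image of $\Psi$ consists of the multiples of $G$ of degree less than $2n$.

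As $2n-1-e\ge n$, evaluation at $a_0,\ldots,a_n$ maps this image onto $\RR^{n+1}$. Therefore the triples for which $A$ divides $\Psi(u,v,w)$ form a space of dimension $2n-1$. This space contains the image of $T_pS$, so it is equal to it. Dividing by $A$, we find that the image of $d_pP$ consists of the multiples of $G$ of degree at most $n-2$. It has dimension $n-1-e$.
\end{proof}

Let $D\subset S$ be the compact set of points at which $U$, $V$ and $W$ have a common root which is a multiple root of $P$. It is empty if $n=2$.

\begin{proposition}
\label{prop:critical}
The following statements hold.
\begin{enumerate}
\item Every $\RR^n$-orbit of dimension less than $n$ lies in $D\cup\Sigma_0\cup\cdots\cup\Sigma_n$.
\item Every $\RR^n$-orbit of dimension one is a principal orbit.
\item The set $D$ meets no principal orbit.
\item If $n\ge3$, the sets $D\cap\Sigma_0$, $D\cap\Sigma_n$ and $\Sigma_i\cap\Sigma_j$ for $i\ne j$ have dimension at most $2n-5$.
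\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is immediate from Lemma \ref{lem:rank}. For (2), let $I$ be the set of indices with $(x_i,y_i)\ne0$ at $p$, and put $m=|I|-1$. Lemma \ref{lem:rank}, applied to $S_I$, shows that the restrictions of the $F_i$ already have rank at least $(m+1)/2$ at $p$. So rank one forces $m=1$. Part (3) holds because $P=\prod_{m\ne i,j}(z-a_m)$ on $C_{ij}$.

Before proving (4), we check that $\dim D\le 2n-3$ for $n\ge 3$. The polynomials $P$ with a multiple root form a set of dimension $n-2$. For each of them there are finitely many choices of the multiple root $c$. The triple $(U,V,W)/(z-c)$ is then of the type considered in Lemma \ref{lem:triples}, with $m=n-1$ and $H=AP/(z-c)^2$. This gives the bound.

On $\Sigma_0$, the polynomials $U,V,W,P$ are $z-a_0$ times those of the ellipsoid with parameters $(a_1,\ldots,a_n)$. By Lemma \ref{lem:signs}(3) for that ellipsoid, $a_0$ is a simple root of $P$. So $D\cap\Sigma_0$ is contained in the set $D$ of the smaller ellipsoid, whose dimension is at most $2(n-1)-3$. The same argument applies to $\Sigma_n$. Finally, $\Sigma_i\cap\Sigma_j$ is a manifold of dimension $2n-5$.
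\end{proof}

\section{Frequencies and continuous first integrals}
\label{sec:frequencies}

Let $S^\circ\subset S$ be the open set on which all the $x_i$, all the $F_i$ and all the $V(\lambda_k)$ are nonzero. It is dense. Indeed, $x_i$ and $F_i$ are nonzero analytic functions. Moreover, when no $x_i$ vanishes, $y\mapsto V$ is a linear isomorphism from $T_xQ_a$ onto the polynomials of degree less than $n$.

Let $p\in S^\circ$ and put $R(z)=-zA(z)P(z)$. By \eqref{eq:UVW}, the numbers $w_k=\lambda_kV(\lambda_k)$ satisfy
$$w_k^2=R(\lambda_k).$$
So $R(\lambda_k)>0$. The signs of the $A(\lambda_k)$ alternate, and therefore $P$ has a root $\mu_k$ in each interval $(\lambda_k,\lambda_{k+1})$. As $P(a_i)\neq0$, the polynomial $R$ has $2n+1$ simple real roots, and
$$\{R\ge0\}=(-\infty,0]\cup I_1\cup\cdots\cup I_n .$$
Here the $I_k$ are disjoint compact intervals with $\lambda_k\in I_k$. The left end of $I_1$ is $a_0$, the right end of $I_n$ is $a_n$, and each $\mu_j$ is an end of exactly one $I_k$.

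The fiber through $p$ meets neither $D$ nor any $\Sigma_i$. By Proposition \ref{prop:critical}(1) it is regular, so the $\RR^n$-orbit of $p$ is an $n$-dimensional torus $T_p$ on which the flow is linear. By continuity, $\lambda_k\in I_k$ on all of $T_p$. We obtain smooth maps
$$\psi_k=(\lambda_k,w_k):T_p\longrightarrow O_k=\{(z,w)\in I_k\times\RR : w^2=R(z)\}.$$
Each $O_k$ is a circle, on which the form $dz/w=2\,dw/R'(z)$ is smooth and nowhere zero.

From \eqref{eq:flow} we get $\dot U=2V$ and $z\dot V=W-\nu U$. It follows that, along the flow,
\begin{equation}
\label{eq:Dubrovin}
\psi_k^*\Big(\frac{z\,dz}{w}\Big)=-\frac{2\,dt}{U'(\lambda_k)} .
\end{equation}
Where $w_k\ne0$, this is the equation $\dot\lambda_k=-2V(\lambda_k)/U'(\lambda_k)$. Where $w_k=0$, it follows from $\dot w_k=W(\lambda_k)$ and $R'(\lambda_k)=-\lambda_kU'(\lambda_k)W(\lambda_k)$.

Thus $\psi_k$ always moves in the same direction, and we orient $O_k$ accordingly. Let $N_k=N_k(p)>0$ be the mean number of turns of $\psi_k$ per unit time. Since $\psi_k$ is homotopic to a character of the torus, $N_k$ is an integer combination of the frequencies of the linear flow.

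For a real polynomial $f$ of degree less than $n$, put $\Pi_k(f)=\oint_{O_k}zf\,dz/w$. By Lagrange interpolation, $\sum_kf(\lambda_k)/U'(\lambda_k)$ is the coefficient $f_{n-1}$ of $z^{n-1}$ in $f$. Averaging \eqref{eq:Dubrovin} in time, we obtain
\begin{equation}
\label{eq:periods}
\sum_{k=1}^nN_k\,\Pi_k(f)=-2f_{n-1}.
\end{equation}
If $\Pi_k(f)=0$, then $f$ has a zero in $I_k$. So $\Pi=(\Pi_1,\ldots,\Pi_n)$ is an isomorphism onto $\RR^n$, and \eqref{eq:periods} determines the $N_k$ as analytic functions of $\mu=(\mu_1,\ldots,\mu_{n-1})$.

\begin{lemma}
\label{lem:nonresonance}
The points $p\in S^\circ$ at which $N_1,\ldots,N_n$ are linearly independent over $\QQ$ are dense in $S$.
\end{lemma}

\begin{proof}
The map $p\mapsto\mu$ is a submersion on $S^\circ$. By Baire's theorem, it is enough to exclude that a relation $\sum m_kN_k=0$, with $m\in\ZZ^n\setminus\{0\}$, holds on an open set of values of $\mu$. If it did, then by \eqref{eq:periods} the nonzero polynomial $f=\Pi^{-1}(m)$ would have degree at most $n-2$ for all these values.

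The function $w=\sqrt R$ has a single-valued branch on $\CC\setminus\{z\in\RR: R(z)\ge0\}$. Up to a locally constant sign, $\Pi_k(f)$ is the integral of $zf\,dz/w$ over a loop $\Gamma_k$ around $I_k$, and this loop can be kept fixed while $\mu$ varies slightly. Differentiating $\Pi_k(f)=m_k$ with respect to $\mu_j$, we get
$$\oint_{\Gamma_k}\eta=0\quad(k=1,\ldots,n),\qquad \eta=\frac{z\,g(z)\,dz}{(z-\mu_j)\,w},\qquad g=2(z-\mu_j)\frac{\partial f}{\partial\mu_j}+f .$$
The real polynomial $g$ has degree at most $n-1$, so $\eta=O(|z|^{-3/2})\,dz$ at infinity. By Cauchy's theorem, the integral of $\eta$ along the cut $(-\infty,0]$ vanishes too. Hence $g$ has a zero in $(-\infty,0)$. Shrinking the loops, we see that it also has a zero in each of the $n-1$ intervals $I_k$ which do not contain $\mu_j$.

With $n$ zeros, $g$ must vanish identically, and so $f(\mu_j)=g(\mu_j)=0$. This holds for $j=1,\ldots,n-1$, which contradicts $f\ne0$ and $\deg f\le n-2$.
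\end{proof}

\begin{proposition}
\label{prop:integrals}
Every continuous function on $S$ which is invariant under the geodesic flow is invariant under $\RR^n$.
\end{proposition}

\begin{proof}
At the points given by Lemma \ref{lem:nonresonance}, the frequencies of the linear flow are independent, so the orbit of $p$ is dense in $T_p$. The function therefore takes the same value at $p$ and at $g\cdot p$ for every $g\in\RR^n$. By continuity this holds for all $p$.
\end{proof}

From now on, $h:S\to\wt S$ is an orbital equivalence between the flows of two ellipsoids $Q_a$ and $Q_b$ with distinct semiaxes. They have the same dimension $n$, and a tilde marks the objects attached to $Q_b$.

\begin{corollary}
\label{cor:fibers}
The image under $h$ of every fiber is invariant under the action of $\RR^n$ on $\wt S$. Moreover,
$$h(\Sigma_0\cup\Sigma_n)\subset\wt D\cup\wt\Sigma_0\cup\cdots\cup\wt\Sigma_n .$$
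\end{corollary}

\begin{proof}
For the first claim, apply Proposition \ref{prop:integrals} to the functions $F_i\circ h^{-1}$. By Lemmas \ref{lem:signs}(1) and \ref{lem:triples}, the fiber through a point $p\in\Sigma_0\cup\Sigma_n$ has dimension at most $n-1$. So the $\RR^n$-orbit of $h(p)$ contains no $n$-ball, and Proposition \ref{prop:critical}(1) applies.
\end{proof}

Two of the frequencies have a topological meaning. Let $\Omega=S\setminus(\Sigma_0\cup\Sigma_n)$. Given a continuous map $\theta:\Omega\to\RR/\ZZ$ and $p\in S^\circ$, let $\langle\theta,p\rangle$ be the mean rate of increase of $\theta$ along the orbit of $p$. This rate exists because the flow on $T_p$ is linear. It depends only on the homotopy class of $\theta$ because $T_p$ is compact. So it extends to a linear form on $H^1(\Omega,\QQ)$, the asymptotic cycle of Schwartzman \cite{Sc57}. We will evaluate it on the maps
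$$\theta_i=\frac1{2\pi}\arg\big(y_i+\sqrt{-1}\,x_i\big):S\setminus\Sigma_i\longrightarrow\RR/\ZZ .$$

\begin{lemma}
\label{lem:winding}
For $p\in S^\circ$ we have $\langle\theta_0,p\rangle=N_1/2$, $\langle\theta_n,p\rangle=N_n/2$ and $N_1\ge N_n$.
\end{lemma}

\begin{proof}
By \eqref{eq:flow}, $\theta_i$ is strictly increasing along the flow, and it increases by $1/2$ between consecutive zeros of $x_i$. By \eqref{eq:values}, $x_0$ vanishes exactly when $\lambda_1=a_0$, which happens once in each turn of $\psi_1$. Likewise, $x_n$ vanishes once in each turn of $\psi_n$. Finally, $\nu/a_0>\nu/a_n$, so Sturm's comparison theorem gives a zero of $x_0$ between any two zeros of $x_n$.
\end{proof}

\begin{lemma}
\label{lem:ratios}
Suppose that $h(\Omega)=\wt\Omega$. Let $p$ belong to the dense open set $S^\circ\cap h^{-1}(\wt S^\circ)$ and let $\alpha,\beta\in H^1(\wt\Omega,\QQ)$. Then
$$\frac{\langle h^*\alpha,p\rangle}{\langle h^*\beta,p\rangle}=\frac{\langle\alpha,h(p)\rangle}{\langle\beta,h(p)\rangle}$$
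whenever both denominators are nonzero.
\end{lemma}

\begin{proof}
After scaling, represent $\alpha$ and $\beta$ by maps to $\RR/\ZZ$. The increments of $\alpha\circ h$ and $\beta\circ h$ along the orbit of $p$ up to time $t$ equal those of $\alpha$ and $\beta$ along the orbit of $h(p)$ up to time $\tau_p(t)$. Take their quotient and let $t\to\infty$.
\end{proof}

\section{Rotation numbers and triaxial ellipsoids}
\label{sec:triaxial}

In this section $n=2$. For $s,t$ both in $(1,\infty)$ or both in $(0,1)$, define
$$\rho(s,t)=\frac2\pi\int_0^{\pi/2}\left(1+\Big(\frac{\cos^2\phi}{s-1}+\frac{\sin^2\phi}{t-1}\Big)^{-1}\right)^{1/2}d\phi .$$
The integrand lies between $\sqrt s$ and $\sqrt t$, and for $0<\phi<\pi/2$ it increases strictly with $s$ and with $t$. So on each of its two domains $\rho$ is continuous and strictly increasing in each variable. Moreover, $\rho(s,s)=\sqrt s$, and $\rho(s,t)\to1$ if one variable tends to $1$ while the other is fixed. We put
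$$k(a)=\rho\Big(\frac{a_1}{a_0},\frac{a_2}{a_0}\Big)>1,\qquad l(a)=\rho\Big(\frac{a_0}{a_2},\frac{a_1}{a_2}\Big)<1 .$$

\begin{lemma}
\label{lem:limits}
As $p\in S^\circ$ approaches $\Sigma_0$, the quotient $N_1/N_2$ tends to $k(a)$. As $p$ approaches $\Sigma_2$, the quotient $N_2/N_1$ tends to $l(a)$.
\end{lemma}

\begin{proof}
Write $P=z-\mu$. Equation \eqref{eq:periods} with $f=1$ gives $N_1J_1=N_2J_2$, where
$$J_i=\int_{I_i}\frac{\sqrt z\,dz}{\sqrt{|A(z)(z-\mu)|}} .$$
As $p$ approaches $\Sigma_0$ we have $\mu\to a_0$, $I_1=[a_0,\mu]$ and $I_2=[a_1,a_2]$. Therefore
$$J_1\to\frac{\pi\sqrt{a_0}}{\sqrt{(a_1-a_0)(a_2-a_0)}},\qquad J_2\to\int_{a_1}^{a_2}\frac{\sqrt z\,dz}{(z-a_0)\sqrt{(z-a_1)(a_2-z)}} .$$
The substitution
$$\frac1{z-a_0}=\frac{\cos^2\phi}{a_1-a_0}+\frac{\sin^2\phi}{a_2-a_0}$$
gives
$$\frac{dz}{(z-a_0)\sqrt{(z-a_1)(a_2-z)}}=\frac{2\,d\phi}{\sqrt{(a_1-a_0)(a_2-a_0)}} .$$
So $J_2/J_1$ tends to $\frac2\pi\int_0^{\pi/2}\sqrt{z/a_0}\,d\phi=k(a)$. Near $\Sigma_2$ we have $\mu\to a_2$, $I_1=[a_0,a_1]$ and $I_2=[\mu,a_2]$, and the computation is the same with $a_0$ and $a_2$ interchanged.
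\end{proof}

The next lemma is the invariance of $k$ and $l$ found in \cite{BF95}. We give a proof by linking numbers, which needs no hypothesis on the orientation of $S$.

\begin{lemma}
\label{lem:invariance}
If $n=2$, then $h(\Sigma_0)=\wt\Sigma_0$, $h(\Sigma_2)=\wt\Sigma_2$, $k(a)=k(b)$ and $l(a)=l(b)$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of the four closed orbits in $\Sigma_0\cup\Sigma_2$. By Corollary \ref{cor:fibers}, $h$ takes each $c\in\mathcal E$ to a principal orbit. The stable set of $c$ lies in a fiber of dimension one, so $h(c)\not\subset\wt C_{02}$ by Lemma \ref{lem:hyperbolic}. Hence $h$ maps $\mathcal E$ bijectively onto $\wt{\mathcal E}$, and $h(\Omega)=\wt\Omega$.

The linear map $x_i\mapsto x_i/\sqrt{a_i}$ induces a diffeomorphism from $S$ to the unit tangent bundle $\RR\mathbb P^3$ of the round sphere. It takes the principal orbits to oriented orbits of the round geodesic flow, which are the fibers of a circle bundle over the $2$-sphere. So any two distinct principal orbits have the same linking number $\kappa$. For $c\in\mathcal E$, the group $H^1(S\setminus c,\QQ)$ is spanned by the linking class $\ell_c$, which takes the value $\pm1$ on a meridian of $c$.

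Write $\Sigma_i=c\cup\bar c$ for $i=0$ or $2$. The map $\theta_i$ has degree $\pm1$ on both meridians, so $[\theta_i]=\varepsilon\ell_c+\bar\varepsilon\ell_{\bar c}$ for some signs $\varepsilon,\bar\varepsilon$. It has degree $1$ on the other two orbits of $\mathcal E$. This forces $\varepsilon=\bar\varepsilon$ and $2\varepsilon\kappa=1$. Thus $\beta_c=\ell_c/(2\kappa)$ is the unique class in $H^1(S\setminus c,\QQ)$ with value $1/2$ on the other three orbits of $\mathcal E$, and
$$[\theta_i]=\beta_c+\beta_{\bar c}.$$
By uniqueness, $h^*\beta_{h(c)}=\beta_c$.

Let $c\subset\Sigma_0$, and let $p\in S^\circ$ approach $c$. By Lemma \ref{lem:signs}(1), the torus $T_p$ eventually lies in a tubular neighborhood of $c$. There the three classes $\beta_d$ with $d\ne c$ coincide. Lemma \ref{lem:winding} gives $\langle\beta_d,p\rangle=N_2/4$ and $\langle\beta_c,p\rangle=N_1/2-N_2/4$. The case $c\subset\Sigma_2$ is symmetric. By Lemma \ref{lem:limits}, for every $d\in\mathcal E\setminus\{c\}$,
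$$\lim_{p\to c}\frac{\langle\beta_c,p\rangle}{\langle\beta_d,p\rangle}=\begin{cases}2k(a)-1>1&\text{if }c\subset\Sigma_0,\\ 2l(a)-1<1&\text{if }c\subset\Sigma_2.\end{cases}$$
By Lemma \ref{lem:ratios}, this limit is the same for $c$ and for $h(c)$. All four claims follow.
\end{proof}

\begin{proposition}
\label{prop:bijection}
The map $a\mapsto(k(a),l(a))$ is a bijection from the set of similarity classes of triaxial ellipsoids onto $(1,\infty)\times(0,1)$.
\end{proposition}

\begin{proof}
Fix $k>1$ and $0<l<1$. In terms of $s=a_1/a_0$, $t=a_2/a_1$ and $u=a_2/a_0$, we must show that the system
$$\rho(s,u)=k,\qquad\rho(1/u,1/t)=l,\qquad st=u$$
has exactly one solution with $s,t>1$.

By the properties of $\rho$, the first equation has a solution $s\in(1,u]$ if and only if $u\ge k^2$. This solution $s(u)$ is unique, continuous and strictly decreasing in $u$, and $s(k^2)=k^2$. In the same way, the second equation has a solution $t\in(1,u]$ if and only if $u\ge l^{-2}$. This solution $t(u)$ is unique, continuous and strictly decreasing, and $t(l^{-2})=l^{-2}$.

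Let $u_0=\max(k^2,l^{-2})$. The function $s(u)t(u)/u$ is continuous and strictly decreasing on $[u_0,\infty)$, and it tends to $0$. Its value at $u_0$ is greater than $1$, because one of $s(u_0)$, $t(u_0)$ equals $u_0$ and the other exceeds $1$. So it takes the value $1$ exactly once.
\end{proof}

\begin{corollary}
\label{cor:triaxial}
Two triaxial ellipsoids in $\RR^3$ with orbitally equivalent geodesic flows are similar.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lem:invariance} and Proposition \ref{prop:bijection}.
\end{proof}

\section{Equivalences between geodesic flows of ellipsoids}
\label{sec:equivalences}

We now show that $h$ preserves the two extreme sections in every dimension. Besides invariance of domain, we use the following fact: the complement of a closed set of topological dimension at most $d-2$ in a connected $d$-manifold is connected and dense \cite[Chapter IV]{HW41}.

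\begin{lemma}
\label{lem:principal}
Let $\gamma\subset S$ be a closed orbit and let $X$ be the fiber containing it. Suppose that $\dim X\le d$ and that $W^s(\gamma)$ contains a $d$-ball $B$. Then $h(\gamma)$ is a principal orbit.
\end{lemma}

\begin{proof}
Suppose not. By Proposition \ref{prop:critical}(2), the $\RR^n$-orbit containing $h(\gamma)$ has dimension at least two. So there are uncountably many distinct closed orbits of the form $g\cdot h(\gamma)$ with $g\in\RR^n$. The corresponding $d$-balls $g\cdot h(B)$ are pairwise disjoint, since they lie in the stable sets of these orbits. By Corollary \ref{cor:fibers} they lie in $h(X)$. Hence $X$ contains uncountably many disjoint $d$-balls.

As $X$ is semialgebraic, it has a closed subset $X_1$ of dimension less than $d$ such that $X\setminus X_1$ is a $d$-manifold. Each of our balls meets $X\setminus X_1$, and the intersection is open in $X\setminus X_1$ by invariance of domain. This contradicts the separability of $X\setminus X_1$.
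\end{proof}

\begin{lemma}
\label{lem:extreme}
If $n\ge3$, each of $h(\Sigma_0)$ and $h(\Sigma_n)$ is equal to $\wt\Sigma_0$ or to $\wt\Sigma_n$.
\end{lemma}

\begin{proof}
We treat $\Sigma_0$. For $\Sigma_n$, replace $C_{1n}$ by $C_{0,n-1}$ in what follows.

Let $\gamma$ be one of the orbits in $C_{1n}$. Its fiber $X$ lies in $\Sigma_0$, so $\dim X\le n-1$. By Lemma \ref{lem:hyperbolic} applied to $\Sigma_0$, every neighborhood of $\gamma$ in $\Sigma_0$ contains an $(n-1)$-ball in $W^s(\gamma)$. Lemma \ref{lem:principal} then gives $h(\gamma)\subset\wt C_{ij}$ for some $i<j$.

By Proposition \ref{prop:critical}(3), there is a connected open neighborhood $M$ of $\gamma$ in $\Sigma_0$ such that $h(M)$ does not meet $\wt D$. By Corollary \ref{cor:fibers}, the manifold $M$, of dimension $2n-3$, is covered by the closed sets $h^{-1}(\wt\Sigma_m)$. Their pairwise intersections have dimension at most $2n-5$. After removing these intersections we are left with a connected dense subset of $M$, covered by finitely many disjoint closed sets. Therefore
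$$h(M)\subset\wt\Sigma_m\quad\text{for some index }m,$$
and $m\ne i,j$ because $h(\gamma)\subset\wt\Sigma_m$.

We claim that $m=0$ or $m=n$. Choose an $(n-1)$-ball $B\subset M\cap W^s(\gamma)$. Its image lies in $\wt\Sigma_m$ and in the fiber containing $h(\gamma)$. By Lemma \ref{lem:signs}(2), it lies in the intersection of that fiber with $\wt S_J$, where $J=\{i,\ldots,j\}\setminus\{m\}$. Lemma \ref{lem:triples} gives $n-1\le|J|-1$, so $J$ contains every index except $m$. If $0<m<n$, it follows that $(i,j)=(0,n)$. Then $W^s(h(\gamma))$ contains an $n$-ball by Lemma \ref{lem:hyperbolic}. This is impossible, because $W^s(\gamma)\subset X$.

It remains to pass from $M$ to all of $\Sigma_0$. Let $K$ be the union of $\wt D$ and the $\wt\Sigma_r$ with $r\ne m$, and let $Y=K\cap\wt\Sigma_m$. As $m\in\{0,n\}$, Proposition \ref{prop:critical}(4) gives $\dim Y\le2n-5$. So $\Sigma_0\setminus h^{-1}(Y)$ is connected and dense in $\Sigma_0$. By Corollary \ref{cor:fibers}, it is the disjoint union of its intersections with the closed sets $h^{-1}(\wt\Sigma_m)$ and $h^{-1}(K)$. The first intersection is nonempty, since it contains $M\setminus h^{-1}(Y)$. Hence $h(\Sigma_0)\subset\wt\Sigma_m$. Both are compact connected manifolds of dimension $2n-3$, so they are equal.
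\end{proof}

\begin{proposition}
\label{prop:sections}
For every $n\ge2$ we have $h(\Sigma_0)=\wt\Sigma_0$ and $h(\Sigma_n)=\wt\Sigma_n$.
\end{proposition}

\begin{proof}
For $n=2$ this is part of Lemma \ref{lem:invariance}. Let $n\ge3$. By Lemma \ref{lem:extreme}, we only have to exclude that $h(\Sigma_0)=\wt\Sigma_n$ and $h(\Sigma_n)=\wt\Sigma_0$.

The manifold $S$ is simply connected and $\Sigma_i$ is connected, so $H_1(S\setminus\Sigma_i,\ZZ)$ is generated by a meridian. As $\theta_i$ has degree $\pm1$ on it, the class $[\theta_i]$ generates $H^1(S\setminus\Sigma_i,\ZZ)\cong\ZZ$. If $h$ interchanged the two sections, we would thus have $h^*[\wt\theta_n]=\pm[\theta_0]$ and $h^*[\wt\theta_0]=\pm[\theta_n]$. Lemmas \ref{lem:winding} and \ref{lem:ratios} would give
$$1\le\frac{N_1(p)}{N_n(p)}=\frac{\wt N_n(h(p))}{\wt N_1(h(p))}\le1$$
for all $p$ in a dense open set. This contradicts Lemma \ref{lem:nonresonance}.
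\end{proof}

\begin{theorem}
\label{thm:distinct}
Let $Q_a$ and $Q_b$ be ellipsoids of dimension at least two, both with pairwise distinct semiaxes. If their geodesic flows are orbitally equivalent, then $b=ca$ for some $c>0$.
\end{theorem}

\begin{proof}
We use induction on the common dimension $n$. The case $n=2$ is Corollary \ref{cor:triaxial}. Let $n\ge3$. By Proposition \ref{prop:sections}, $h$ restricts to orbital equivalences $\Sigma_0\to\wt\Sigma_0$ and $\Sigma_n\to\wt\Sigma_n$. These are geodesic flows of ellipsoids of dimension $n-1$. So there are $c,c'>0$ with
$$(b_1,\ldots,b_n)=c\,(a_1,\ldots,a_n),\qquad(b_0,\ldots,b_{n-1})=c'\,(a_0,\ldots,a_{n-1}).$$
Comparing the two values of $b_1$ gives $c=c'$.
\end{proof}

\section{Ellipsoids with equal semiaxes}
\label{sec:equal}

The definitions of $S_I$ and $C_{ij}$, and equation \eqref{eq:flow}, make sense for every ellipsoid. Call a closed orbit \emph{rigid} if it is preserved by every continuous one-parameter group of orbital self-equivalences of the flow. The number of rigid orbits is an invariant of orbital equivalence.

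\begin{lemma}
\label{lem:rigid}
If the semiaxes of $Q_a$ are distinct, all its $n(n+1)$ principal orbits are rigid.
\end{lemma}

\begin{proof}
Let $g$ be a self-equivalence. Repeated use of Proposition \ref{prop:sections} shows that $g$ preserves every $S_{[i,j]}$. In particular, it preserves every $C_{i,i+1}$.

Let $j-i\ge2$ and let $\gamma\subset C_{ij}$ be an orbit. We work inside $S_{[i,j]}$. There $W^s(\gamma)$ contains a $(j-i)$-ball, and all fibers have dimension at most $j-i$. By Lemma \ref{lem:principal}, $g(\gamma)\subset C_{rs}$ for some $i\le r<s\le j$. The fiber containing $g(\gamma)$ has dimension at most $s-r$, by Lemmas \ref{lem:signs}(2) and \ref{lem:triples}, and it contains a $(j-i)$-ball. So $(r,s)=(i,j)$.

Thus $g$ preserves every $C_{ij}$. By continuity, a one-parameter group preserves each of the two components of $C_{ij}$.
\end{proof}

\begin{lemma}
\label{lem:fewRigid}
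If an ellipsoid $Q_b$ of dimension $n\ge2$ has two equal semiaxes, its flow has fewer than $n(n+1)$ rigid orbits.
\end{lemma}

\begin{proof}
We first show that a rigid orbit $\gamma$ is principal. Whenever $b_i=b_j$ with $i<j$, the rotations of the $(x_i,x_j)$-plane commute with the flow and preserve $\gamma$. Along $\gamma$, their generator is therefore a constant multiple of the geodesic vector field. If the constant is nonzero, the other coordinates $x_m$ are constant on $\gamma$, hence zero by \eqref{eq:flow}, and $\gamma\subset C_{ij}$. If the constant is zero, then $x_i=x_j=0$ on $\gamma$.

We may thus assume that $\gamma\subset S_I$, where $I$ is the set of indices $i$ for which $b_i$ is not repeated. For $i\in I$ the function $F_i$ is defined on all of $TQ_b$, and it is still a first integral, by continuity in $b$. Its Hamiltonian flow commutes with the geodesic flow, so it preserves $\gamma$. Hence $dF_i$ is a multiple of $d|y|^2$ at the points of $\gamma$. The same holds after restriction to the section with indices $I$, which has distinct semiaxes. So $\gamma$ is principal, trivially if $|I|=2$ and by Proposition \ref{prop:critical}(2) otherwise.

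On the other hand, let $b_i=b_j$ and let $m$ be a third index. The rotations of the $(x_i,x_j)$-plane move the principal ellipse in the $(x_i,x_m)$-plane. So not every principal orbit is rigid.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $Q_a$ be an ellipsoid of dimension $n\ge2$ with pairwise distinct semiaxes, and let $Q_b$ be any ellipsoid. Their geodesic flows are orbitally equivalent if and only if $b=ca$ for some $c>0$.
\end{theorem}

\begin{proof}
A similarity induces an orbital equivalence. Conversely, suppose that the flows are equivalent. Then $Q_b$ has dimension $n$, and by Lemmas \ref{lem:rigid} and \ref{lem:fewRigid} its semiaxes are distinct. Theorem \ref{thm:distinct} now applies.
\end{proof}

\begin{corollary}
\label{cor:conjugacy}
For $Q_a$ and $Q_b$ as in Theorem \ref{thm:main}, the following are equivalent.
\begin{enumerate}
\item $a=b$.
\item The geodesic flows are conjugate by a homeomorphism.
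\item The closed unit disc bundles in $T^*Q_a$ and $T^*Q_b$ are symplectomorphic as manifolds with boundary.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2) and (3). A conjugacy is an orbital equivalence. So is the restriction of a symplectomorphism to the boundary, since the orbits are the oriented characteristics of the boundary. In both cases $b=ca$. A conjugacy preserves the length of the shortest closed geodesic, which is multiplied by $\sqrt c$. A symplectomorphism preserves the volume, which is multiplied by $c^{n/2}$. Hence $c=1$.
\end{proof}

\section{Examples}
\label{sec:examples}

The hypothesis $n\ge2$ is necessary. The unit tangent bundle of an ellipse consists of two closed orbits, so all ellipses have equivalent flows. For $n=2$, neither rotation number is enough by itself: by Proposition \ref{prop:bijection}, each value of $k$, and each value of $l$, is shared by a one-parameter family of pairwise nonsimilar ellipsoids.

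For $n=3$, it is not enough to know the two extreme sections as an unordered pair. Take
$$a=(1,2,6,12),\qquad b=(1,3,6,18).$$
The extreme sections of $Q_a$ have parameters $(2,6,12)$ and $(1,2,6)$. Those of $Q_b$ have parameters $(3,6,18)$ and $(1,3,6)$. So $\Sigma_0$ is equivalent to $\wt\Sigma_3$ and $\Sigma_3$ is equivalent to $\wt\Sigma_0$, although the ellipsoids are not similar. What separates them is the comparison of winding rates in Proposition \ref{prop:sections}.

Theorem \ref{thm:intro} does not say that every equivalence is induced by a similarity. An ellipsoid with distinct semiaxes is preserved by only finitely many similarities, while the whole group $\RR^n$ acts on $S$ by self-conjugacies of the flow.

Finally, the second manifold has to be an ellipsoid. Every ellipsoid carries another Riemannian metric with the same unparametrized geodesics \cite{Ta99}, and rescaling the tangent vectors gives an orbital equivalence between the two geodesic flows.

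\end{document}
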